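\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dm}{\,\mathrm{d}\mu_g}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal partitions for the Yamabe equation with many components:\\ Weyl laws, equidistribution, and a Pleijel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

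\begin{abstract}
We describe the optimal $\ell$-partitions for the Yamabe equation on a closed Riemannian manifold of dimension $m\geq10$ as $\ell\to\infty$. Their energy obeys a Weyl law in which the volume is replaced by the Weyl functional $\int_M|W_g|^{m/2}$, and their components equidistribute with respect to the conformally invariant measure $|W_g|^{m/2}\mathrm{d}\mu_g$. The restriction on the dimension is sharp. A related counting law holds for every $m\geq6$.

We then show that, if the manifold is not locally conformally flat and $\ell$ is large, the least energy solutions on the components can never be glued into a sign-changing solution of the Yamabe equation. As a consequence, the free boundary has singular points, and they form a set of Hausdorff dimension exactly $m-2$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\geq6$, with scalar curvature $S_g$ and Weyl tensor $W_g$. We are concerned with the Yamabe equation
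\begin{equation}\label{eq:y}
\mathscr L_gu:=-\Delta_gu+\kappa_mS_gu=|u|^{2^*-2}u,\qquad \kappa_m:=\tfrac{m-2}{4(m-1)},\quad 2^*:=\tfrac{2m}{m-2}.
\end{equation}
Throughout, $\mathscr L_g$ is coercive, so that $\|u\|_g^2:=\int_M(|\nabla u|^2+\kappa_mS_gu^2)\dm$ defines a norm in $H^1(M)$. We write $|\cdot|_q$ for the norm in $L^q$ and set
$$J(u):=\tfrac12\|u\|_g^2-\tfrac1{2^*}|u|_{2^*}^{2^*}.$$
The Nehari manifold and the least energy of a nonempty open set $\Omega\subset M$ are
$$\cN_\Omega:=\{u\in H^1_0(\Omega):u\neq0,\ J'(u)u=0\},\qquad c_\Omega:=\inf_{\cN_\Omega}J.$$
Let $\cP_\ell$ be the set of families of $\ell$ pairwise disjoint nonempty open subsets of $M$. An \emph{optimal $\ell$-partition} is a minimizer for
$$c_\ell:=\inf_{\{\Omega_1,\ldots,\Omega_\ell\}\in\cP_\ell}\ \sum_{i=1}^\ell c_{\Omega_i}$$
such that each $c_{\Omega_i}$ is attained at some $u_i\geq0$, called a \emph{least energy solution} in $\Omega_i$.

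Clapp, Pistoia and Tavares \cite[Theorems 1.2 and 1.3]{cpt} proved that an optimal $\ell$-partition exists for every $\ell\geq2$ if $W_g\not\equiv0$ and $m\geq11$, and also if $m=10$ and $S_g^2<\frac5{28}|W_g|^2$ on $M$. Their partitions are \emph{regular} in the following sense. The $u_i$ are Lipschitz, $\Omega_i=\{u_i>0\}$, and $M\smallsetminus\bigcup_i\Omega_i$ is the disjoint union of a $\cC^{1,\alpha}$-hypersurface $\mathscr R$ and a closed set $\mathscr S$ of Hausdorff dimension at most $m-2$. At each point of $\mathscr R$ two components meet, and their gradients have the same nonzero length.

For $\ell=2$ the function $u_1-u_2$ is a nodal solution of \eqref{eq:y}. For $m\geq11$ such a solution had been found by Ammann and Humbert \cite{ah}. On the sphere, under suitable symmetries, optimal partitions produce solutions with $\ell$ nodal domains for every $\ell$ \cite{css}. It is natural to ask whether the same happens without symmetries. One would also like to know how large $c_\ell$ is, where the components lie, and whether the singular set $\mathscr S$ is really present. We answer these four questions for large $\ell$.

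Let $\sigma_m$ be the best Sobolev constant of $\R^m$ and let $\fs:=\frac1m\sigma_m^{m/2}$ be the energy of one bubble. Since $0<c_\Omega\leq\fs$, the geometry is recorded by the \emph{defects}
$$\fd(\Omega):=\fs-c_\Omega\geq0,\qquad D_\ell:=\ell\fs-c_\ell=\sup_{\cP_\ell}\sum_{i=1}^\ell\fd(\Omega_i).$$
We introduce the conformally invariant measure $\nu$ and the exponent $\theta$ given by
$$\mathrm d\nu:=|W_g|^{m/2}\dm,\qquad\theta:=\frac{4(m-2)}{m(m-6)}\quad(m\geq7).$$
Note that $\theta<1$ if and only if $m\geq10$. Our main results are the following.

\begin{theorem}\label{thm:weyl}
If $m\geq10$, then
$$c_\ell=\ell\fs-\gamma_m\Pi_m\left(\int_M|W_g|^{m/2}\dm\right)^{\theta}\ell^{1-\theta}+o(\ell^{1-\theta})\qquad\text{as }\ell\to\infty,$$
where $\gamma_m>0$ is the explicit constant \eqref{eq:gamma} and $\Pi_m\in[(21m)^{-\theta},1]$ depends only on $m$. If $6\leq m\leq9$, the sequence $\ell\fs-c_\ell$ is bounded.
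\end{theorem}

\begin{theorem}\label{thm:equi}
Assume that $m\geq10$ and $W_g\not\equiv0$. Along a sequence $\ell\to\infty$, let $\{\Omega_{\ell,i}\}\in\cP_\ell$ and $u_{\ell,i}\in\cN_{\Omega_{\ell,i}}$ satisfy $\sum_iJ(u_{\ell,i})=c_\ell+o(\ell^{1-\theta})$. Then
$$\frac1{\ell\,\sigma_m^{m/2}}\sum_{i=1}^\ell|u_{\ell,i}|^{2^*}\dm\ \rightharpoonup\ \frac{\nu}{\nu(M)}\qquad\text{weakly as measures.}$$
\end{theorem}

Thus the numbers $c_\ell$ determine the Weyl functional. Moreover, the normalized volume of the generalized metric $(u_1+\cdots+u_\ell)^{2^*-2}g$ of an optimal partition converges to that of $|W_g|\,g$.

\begin{theorem}\label{thm:pleijel}
Assume that $m\geq10$ and let $O\subset M$ be an open set in which $W_g\not\equiv0$. There exists $\ell_0$ with the following property. If $\ell\geq\ell_0$ and $u_1,\ldots,u_\ell$ are least energy solutions in the sets of an optimal $\ell$-partition, then no weak solution $u$ of \eqref{eq:y} in $O$ satisfies $|u|=u_1+\cdots+u_\ell$ in $O$. In particular, no choice of signs makes $\pm u_1\pm\cdots\pm u_\ell$ a solution of \eqref{eq:y}.
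\end{theorem}

\begin{corollary}\label{cor:singular}
Under the same assumptions, the singular set of every regular optimal $\ell$-partition satisfies $\mathcal H^{m-2}(\mathscr S\cap O)>0$ if $\ell$ is large enough. In particular, it has Hausdorff dimension $m-2$.
\end{corollary}

So the partial regularity theorem of \cite{cpt} is optimal on every manifold to which it applies.

Our last result is a quantitative form of Aubin's theorem \cite{au} that $\fd(\Omega)>0$ whenever $m\geq6$ and $W_g\not\equiv0$ in $\Omega$. It covers the same range of dimensions.

\begin{theorem}\label{thm:count}
Let $N_g(t)$ be the largest number of pairwise disjoint open sets $\Omega\subset M$ with $\fd(\Omega)>t$. There is a constant $\Theta_m\in[\frac1{21m},1]$, depending only on $m$, such that
$$\lim_{t\to0^+}\fh(t)N_g(t)=\Theta_m\int_M|W_g|^{m/2}\dm,\qquad\text{where}\quad
\fh(t):=\begin{cases}(t/\gamma_m)^{1/\theta}&\text{if }m\geq7,\\[2pt]
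\frac{\pi^3}{6}\left(\frac{5760}{|\ln t|}\right)^{3/2}&\text{if }m=6.\end{cases}$$
\end{theorem}

The constants $\Pi_m$ and $\Theta_m$ are the values of two Euclidean packing problems for the harmonic radius; see \eqref{eq:constants}. We do not compute them. Our bounds do give $\Pi_m\to1$, so the coefficient in Theorem \ref{thm:weyl} is explicit up to a factor that tends to $1$ with the dimension.

The first difficulty in the proofs is that nothing is known in advance about the components. They are arbitrary open sets, and each carries a bubble much smaller than itself. We prove an energy estimate which is sharp to leading order and uniform over all sets of small volume (Proposition \ref{prop:small}). We then convert a partition of $M$ into Euclidean packings with negligible loss (Proposition \ref{prop:upper}).

Theorem \ref{thm:pleijel} needs a further idea. For spectral minimal partitions, the corresponding statement follows from the work of Helffer, Hoffmann-Ostenhof and Terracini \cite{hht} and Pleijel's theorem \cite{pl}, which compares the Faber--Krahn constant with Weyl's constant; see also \cite{he} for singular points. We use instead an instability of the type found by Earnshaw in electrostatics. If an optimal partition gave rise to a solution, then at the scale $\ell^{-1/m}$ this solution would look like the potential of a system of point charges. Such a system is never in stable equilibrium. We show that the instability can be realized by a deformation that preserves the partition structure, and this contradicts optimality.

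Let us mention the closest related work. The role of the harmonic radius in critical problems is classical \cite{rey,bf}, and extremal problems for the harmonic radii of disjoint domains are studied in \cite{gkp} and its references. Pistoia, Rago and Vaira \cite{prv} recently showed that least energy nodal solutions of the Brezis--Nirenberg problem with a small parameter select two sets that maximize a sum of powers of harmonic radii. The same balance between a gain and a confinement cost appears here, with the Weyl tensor as the source of the gain and $1/\ell$ as the small parameter. Li and Ricciardi \cite{lr} proved a sharp Sobolev inequality with the scalar curvature term and asked for refinements involving the Weyl tensor. Proposition \ref{prop:small} is one such refinement, for functions of small support. The large $\ell$ problem for sums of Dirichlet eigenvalues was raised by Caffarelli and Lin \cite{cl}. The subdivision into cubes in Section \ref{sec:weyl} is the usual one in proofs of Weyl laws.

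\section{Components of small volume}\label{sec:small}

The letters $c,C$ denote positive constants that depend only on $(M,g)$, unless a subscript or the context indicates otherwise. Set
$$U_\delta(x):=\alpha_m\left(\frac{\delta}{\delta^2+|x|^2}\right)^{\frac{m-2}2},\qquad\alpha_m:=[m(m-2)]^{\frac{m-2}4},\qquad U:=U_1,\qquad\Gamma(x):=|x|^{2-m}.$$

We use the conformal normal coordinates of Lee and Parker \cite[Theorem 5.1]{lp}, chosen to depend smoothly on the base point as in \cite{epv}. There is a smooth function $(p,x)\mapsto\Lambda_p(x)>0$ on $M\times M$, with $\Lambda_p(p)=1$, such that $g_p:=\Lambda_p^{2^*-2}g$ satisfies
\begin{equation}\label{eq:cnc}
\det g_p=1+O(|x|^{m+1}),\qquad S_{g_p}=O(|x|^2),\qquad\Delta_{g_p}S_{g_p}(p)=-\tfrac16|W_g(p)|^2
\end{equation}
in $g_p$-normal coordinates at $p$. Fix a small $r_0>0$ and a smooth nondecreasing function $\chi$ such that $\chi(s)=s$ for $s\leq r_0$ and $\chi$ is constant for $s\geq2r_0$. Viewing $U_\delta$ as a function of $|x|$, define
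$$\varrho_p:=\chi(\mathrm{dist}_{g_p}(p,\cdot)),\qquad V_{\delta,p}:=\Lambda_p\,U_\delta(\varrho_p).$$
This function is smooth and positive on all of $M$. Let
\begin{align*}
\zeta(\delta)&:=\delta^4,& a_m&:=\frac{\fs}{24(m-4)(m-6)}&&\text{if }m\geq7,\\
\zeta(\delta)&:=\delta^4|\ln\delta|,& a_m&:=\frac{\alpha_6^2\,|\mathbb S^5|}{720}&&\text{if }m=6.
\end{align*}
The following standard estimates are verified in Appendix \ref{app:bubble}.

\begin{lemma}\label{lem:bubble}
Uniformly in $p$ as $\delta\to0$, the function $V=V_{\delta,p}$ satisfies
$$|\mathscr L_gV-V^{2^*-1}|\leq C\varrho_p^2V,\qquad\|J'(V)\|=o(\zeta(\delta)^{1/2}),\qquad J'(V)V=O(\zeta(\delta)),$$
$$J(V)=\fs-\left(a_m|W_g(p)|^2+o(1)\right)\zeta(\delta).$$
\end{lemma}

For $0\neq u\in H^1(M)$ put $X:=\|u\|_g^2$, $Y:=|u|_{2^*}^{2^*}$ and
$$E(u):=\max_{\lambda>0}J(\lambda u)=\tfrac1mX^{\frac m2}Y^{1-\frac m2},\qquad\fd(u):=\fs-E(u),\qquad\fv(u):=\mu_g\{u\neq0\}.$$
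Then $\fd(\Omega)$ is the supremum of $\fd(u)$ over all nontrivial $u\geq0$ in $H_0^1(\Omega)$. By Taylor's formula,
\begin{equation}\label{eq:EJ}
E(u)=J(u)+O\left((X-Y)^2\right)
\end{equation}
as long as $X$ and $Y$ stay in a compact subset of $(0,\infty)$.

We record a simple observation. Suppose that $\delta\leq R\leq r_0$ and that $V_{\delta,p}+v$ vanishes on a subset of $B(p,R)$ of measure at least $cR^m$. On this subset $|v|=V_{\delta,p}\geq c\,\delta^{\frac{m-2}2}R^{2-m}$. So the Sobolev inequality gives
\begin{equation}\label{eq:hole}
\|v\|_g^2\geq c\,(\delta/R)^{m-2}.
\end{equation}

We call $u\in H^1(M)$ \emph{small} if $u\geq0$, $u\neq0$, $\fd(u)\geq0$ and $\fv(u)\leq\fv_0$, with $\fv_0$ as in the next statement.

\begin{proposition}\label{prop:small}
There exists $\fv_0>0$ such that every small $u$ can be written as $u=\lambda(V+v)$, with $\lambda>0$ and $V=V_{\delta,p}$, in such a way that:
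\begin{itemize}
\item[$(i)$] $\delta+\|v\|_g\to0$ as $\fv(u)\to0$. If $u\in\cN_M$, then also $\lambda\to1$.
\item[$(ii)$] $\delta^{m-2}\,\fv(u)^{-\frac{m-2}m}\leq C\|v\|_g^2$ \ and \ $\|v\|_g^2+\fd(u)\leq C\zeta(\delta)$.
\item[$(iii)$] As $\fv(u)\to0$ and $s/\delta\to\infty$,
$$\fd(u)+\frac12\int_{\{\varrho_p>s\}}V^2\left|\nabla\frac vV\right|^2\dm\leq\left(a_m|W_g(p)|^2+o(1)\right)\zeta(\delta).$$
\end{itemize}
All limits are uniform in $u$. We call $p$ the \emph{center} and $\delta$ the \emph{scale} of $u$.
\end{proposition}

\begin{proof}
It suffices to prove these statements along a subsequence of an arbitrary sequence $u_n\geq0$ in $\cN_M$ with $\fd(u_n)\geq0$ and $\fv(u_n)\to0$.

\emph{Step 1: the decomposition.} We have $c\leq\|u_n\|_g^2\leq\sigma_m^{m/2}$, and $u_n\to0$ in $L^2$ by H\"older's inequality. Aubin's almost sharp Sobolev inequality \cite[Theorem 2.3]{lp} then gives $\|u_n\|_g^2\to\sigma_m^{m/2}$. By the concentration-compactness principle \cite{li}, $u_n$ concentrates at one point and, after a cut-off in normal coordinates at that point, it becomes a minimizing sequence for the Euclidean Sobolev inequality. Such sequences converge strongly up to translations and dilations \cite{li}. Hence the distance from $u_n$ to the set $\{V_{\delta,p}\}$ tends to zero.

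As in \cite{bc}, choose $(\lambda_n,\delta_n,p_n)$ minimizing $\|u_n-\lambda V_{\delta,p}\|_g$ over $[\frac12,2]\times(0,\frac12]\times M$. The minimum is attained, since $V_{\delta,p}\rightharpoonup0$ as $\delta\to0$. Because $u_n\rightharpoonup0$, we have $\delta_n\to0$ and $\lambda_n\to1$. Write $u_n=\lambda_n(V_n+v_n)$. Then $v_n\to0$, and $v_n$ is orthogonal to $V_n$ and to its derivatives with respect to $\delta$ and $p$. This proves $(i)$.

Apply \eqref{eq:hole} with $R=C\max\{\delta_n,\fv(u_n)^{1/m}\}$. Since $v_n\to0$, the maximum is the second entry, and the first inequality in $(ii)$ follows.

\emph{Step 2: the quadratic form.} Set $z_n:=v_n/\|v_n\|_g$. Fix $\tau>0$ and split $M$ into $\{u_n>0\}\cup B(p_n,\tau)$ and its complement, where $v_n=-V_n$. We get
$$|v_n|_2^2\leq C\left(\fv(u_n)^{2/m}+\tau^2\right)\|v_n\|_g^2+C_\tau\delta_n^{m-2}.$$
By Step 1, $\delta_n^{m-2}=o(\|v_n\|_g^2)$. Therefore $z_n\to0$ in $L^2$.

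In conformal normal coordinates at $p_n$, the functions $\delta_n^{(m-2)/2}z_n(\delta_n\,\cdot)$ converge weakly in $H^1_{loc}(\R^m)$ to some $z\in D^{1,2}(\R^m)$ with $\int|\nabla z|^2\leq1$. Moreover,
$$\int_MV_n^{2^*-2}z_n^2\dm\to P:=\int_{\R^m}U^{2^*-2}z^2.$$
The energy of $V_n$, $\delta_n\partial_\delta V_n$ and $\delta_n\partial_pV_n$ outside $B(p_n,R\delta_n)$ tends to zero as $R\to\infty$, uniformly in $n$. So the orthogonality relations pass to the limit, and $z$ is orthogonal in $D^{1,2}(\R^m)$ to $U$, $\partial_\delta U_\delta|_{\delta=1}$ and $\partial_1U,\ldots,\partial_mU$. For such functions the spectral gap inequality of \cite{rey,be} reads
\begin{equation}\label{eq:gap}
(2^*-1)P\leq\frac m{m+4}\int_{\R^m}|\nabla z|^2.
\end{equation}
Hence $\beta:=1-(2^*-1)P\geq\frac4{m+4}$.

Integrating by parts and using the pointwise bound in Lemma \ref{lem:bubble}, we obtain
$$\int_MV_n^2\left|\nabla\frac{z_n}{V_n}\right|^2\dm=\|z_n\|_g^2-\int_M\frac{\mathscr L_gV_n}{V_n}z_n^2\dm=1-P+o(1).$$
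Let $s_n/\delta_n\to\infty$. By lower semicontinuity, the part of this integral over $\{\varrho_{p_n}\leq s_n\}$ is, in the limit, at least $\int U^2|\nabla(z/U)|^2=\int|\nabla z|^2-P$. Subtracting and using \eqref{eq:gap},
\begin{equation}\label{eq:outer}
\int_{\{\varrho_{p_n}>s_n\}}V_n^2\left|\nabla\frac{z_n}{V_n}\right|^2\dm\leq1-\int_{\R^m}|\nabla z|^2+o(1)\leq\beta+o(1).
\end{equation}

\emph{Step 3: the energy.} As $2<2^*\leq3$, the second order Taylor expansion of $J$ at $V_n$ has remainder $O(\|v_n\|_g^{2^*})$. Since $E(u_n)\geq J(V_n+v_n)$, Lemma \ref{lem:bubble} yields
$$\fd(u_n)+\tfrac12(\beta+o(1))\|v_n\|_g^2\leq\left(a_m|W_g(p_n)|^2+o(1)\right)\zeta(\delta_n).$$
This gives the second inequality in $(ii)$ and, together with \eqref{eq:outer}, it gives $(iii)$.
\end{proof}

\begin{corollary}\label{cor:volume}
Let $u\geq0$ be nontrivial. Then $\fd(u)\leq C\fv(u)^\theta$ if $m\geq7$, and $\fd(u)\leq C\fv(u)$ if $m=6$. If $m\geq7$, $u\in\cN_M$ and $\fd(u)\geq0$, then
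$$|u|_1\leq C\,\fv(u)^{\frac{m+2}{2m}+\frac\theta2}.$$
\end{corollary}

\begin{proof}
We may assume that $u$ is small. If $m\geq7$, Proposition \ref{prop:small}$(ii)$ gives $\delta^{m-6}\leq C\fv(u)^{(m-2)/m}$. Hence
\begin{equation}\label{eq:scale}
\fd(u)+\|v\|_g^2\leq C\delta^4\leq C\fv(u)^\theta.
\end{equation}
If $m=6$ it gives $|\ln\delta|\geq c\,\fv(u)^{-2/3}$, so $\zeta(\delta)\leq C\fv(u)$. Finally, integrating $V+|v|$ over $\{u>0\}$,
$$|u|_1\leq C\delta^{\frac{m-2}2}\fv(u)^{\frac2m}+C\fv(u)^{\frac{m+2}{2m}}\|v\|_g\leq C\fv(u)^{\frac{m+2}{2m}}\|v\|_g,$$
and we apply \eqref{eq:scale}.
\end{proof}

\section{Reduction to a Euclidean packing problem}\label{sec:packing}

The \emph{harmonic radius} $\rho(\omega,\xi)$ of an open set $\omega\subset\R^m$ at $\xi\in\omega$ is defined by
\begin{equation}\label{eq:rho}
(m-2)|\mathbb S^{m-1}|\,\rho(\omega,\xi)^{2-m}=\inf\left\{\int_{\R^m}\Gamma(x-\xi)^2|\nabla\vp|^2:\ \vp\in\cC_c^\infty(\omega),\ \vp=1\text{ near }\xi\right\}.
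\end{equation}
The right-hand side is the Newtonian capacity of the image of $\R^m\smallsetminus\omega$ under the inversion about $\xi$, so this is the usual notion \cite{bf}. In particular:
\begin{itemize}
\item a ball centered at $\xi$ has harmonic radius equal to its radius;
\item a half-space has harmonic radius $2\,\mathrm{dist}(\xi,\partial\omega)$;
\item $\rho(\omega\cap\omega',\xi)^{2-m}\leq\rho(\omega,\xi)^{2-m}+\rho(\omega',\xi)^{2-m}$.
\end{itemize}
Let $B_R$ denote the ball of radius $R$ centered at the origin. For bounded $\omega$ we set
$$\rho(\omega):=\sup_{\xi\in\omega}\rho(\omega,\xi),\qquad h(\omega):=|B_1|\,\rho(\omega)^m.$$
Taking suprema over all $n\geq1$ and all pairwise disjoint nonempty open subsets $\omega_1,\ldots,\omega_n$ of the unit cube, we define
\begin{equation}\label{eq:constants}
\Theta_m:=\sup\ n\min_ih(\omega_i),\qquad\Pi_m:=\sup\ n^{\theta-1}\sum_{i=1}^nh(\omega_i)^\theta\quad(m\geq10).
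\end{equation}

\begin{lemma}\label{lem:constants}
$\frac1{21m}\leq\Theta_m\leq1$, and $\Theta_m^\theta\leq\Pi_m\leq1$ if $m\geq10$.
\end{lemma}

\begin{proof}
Let $\xi=0$. Since $\Gamma$ is harmonic away from $0$, the integral in \eqref{eq:rho} equals $\int|\nabla((1-\vp)\Gamma)|^2$, which is at least $\int_{\R^m\smallsetminus\omega}|\nabla\Gamma|^2$. For given $|\omega|$ the last integral is smallest when $\omega$ is a ball centered at $0$. This shows that $h(\omega)\leq|\omega|$, and both upper bounds follow. The inequality $\Theta_m^\theta\leq\Pi_m$ is immediate.

Choose $\xi_1,\ldots,\xi_n$ independently and uniformly in the unit cube, and define $r$ by $2mn|B_1|r^m=1$. Let $\omega_i$ be the set of points of $B(\xi_i,r)$ that are closer to $\xi_i$ than to any other $\xi_j$. These sets are disjoint, and
$$\rho(\omega_i)^{2-m}\leq r^{2-m}+Z_i,\qquad Z_i:=\sum_{0<|\xi_j-\xi_i|<2r}|\xi_j-\xi_i|^{2-m}.$$
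The expectation of $Z_i$ is at most $2mn|B_1|r^2=r^{2-m}$. By Markov's inequality, there is a configuration with at least $(\frac12-o(1))n$ indices for which $Z_i\leq2r^{2-m}$ and $B(\xi_i,r)$ lies in the cube. For these indices $h(\omega_i)\geq3^{-3/2}|B_1|r^m$. Letting $n\to\infty$ we get $\Theta_m\geq3^{-3/2}/(4m)>1/(21m)$.
\end{proof}

Set $b_m:=\frac12\alpha_m^2(m-2)|\mathbb S^{m-1}|$. If $m\geq7$ and $w\geq0$, an elementary computation gives
\begin{equation}\label{eq:max}
\sup_{\delta>0}\left[a_mw^2\delta^4-b_m\left(\frac{\delta}{\rho(\omega)}\right)^{m-2}\right]=\gamma_m\left(w^{m/2}h(\omega)\right)^\theta,
\end{equation}
where
\begin{equation}\label{eq:gamma}
\gamma_m:=\frac{m-6}{m-2}\,a_m\left(\frac{4a_m}{(m-2)b_m}\right)^{\frac4{m-6}}|B_1|^{-\theta}.
\end{equation}
For $w>0$ the optimal $\delta$ is proportional to $\rho(\omega)^{\frac{m-2}{m-6}}$. For $m=6$ we have $4b_6/a_6=5760$ and $|B_1|=\pi^3/6$.

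An \emph{$\eps$-cube} is a set $Q=\psi(\widehat Q)\subset M$ of diameter at most $\eps$, where $\widehat Q$ is a closed Euclidean cube and $\psi$ is a $(1+\eps)$-bi-Lipschitz diffeomorphism defined in a neighborhood of $\widehat Q$. For fixed $\eps$, finitely many disjoint $\eps$-cubes cover $M$ up to a set of arbitrarily small measure. To see this, cut $M$ into pieces contained in small normal charts and exhaust each piece by cubes. We write $w_Q:=\min_Q|W_g|$.

The next two results compare defects with harmonic radii, in opposite directions.

\begin{proposition}\label{prop:lower}
Let $Q=\psi(\widehat Q)$ be an $\eps$-cube and let $\omega\subset\R^m$ be bounded, open and nonempty. Let $r\to0$ and let $\delta=o(r)$ satisfy $(\delta/r)^{m-2}=O(\zeta(\delta))$. Then, uniformly over all $z$ with $z+r\omega\subset\widehat Q$,
$$\fd\left(\psi(z+r\omega)\right)\geq\left(a_mw_Q^2-o(1)\right)\zeta(\delta)-(1+C\eps)\,b_m\left(\frac\delta{r\rho(\omega)}\right)^{m-2}.$$
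\end{proposition}

\begin{proof}
Choose $\xi$ and $\vp$ for which the integral in \eqref{eq:rho} is at most $(1+\eps)(m-2)|\mathbb S^{m-1}|\rho(\omega)^{2-m}$. Let $\vp_r$ be the function $\vp$ transplanted to $\psi(z+r\omega)$, and let $V:=V_{\delta,p}$ with $p:=\psi(z+r\xi)$. Then
$$\|\vp_rV\|_g^2=\int_MV^2|\nabla\vp_r|^2\dm+\int_M\vp_r^2\,V\mathscr L_gV\dm.$$
We have $\vp_r=1$ in $B(p,c_\vp r)$. The integral of $V^{2^*}+\varrho_p^2V^2$ outside this ball is $o((\delta/r)^{m-2})=o(\zeta(\delta))$. So Lemma \ref{lem:bubble} gives
$$\|\vp_rV\|_g^2=\|V\|_g^2+\int_MV^2|\nabla\vp_r|^2\dm+o(\zeta(\delta)),\qquad|\vp_rV|_{2^*}^{2^*}=|V|_{2^*}^{2^*}+o(\zeta(\delta)).$$
By scaling, $\frac12\int V^2|\nabla\vp_r|^2\leq(1+C\eps)b_m(\delta/(r\rho(\omega)))^{m-2}=O(\zeta(\delta))$ for small $r$. Hence \eqref{eq:EJ} yields
$$E(\vp_rV)=J(V)+\frac12\int_MV^2|\nabla\vp_r|^2\dm+o(\zeta(\delta)),$$
and we conclude with Lemma \ref{lem:bubble}.
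\end{proof}

Given $L\geq1$, we say that a small function $u$ with scale $\delta$ is \emph{$(L,r)$-controlled} if
$$\fv(u)\leq Lr^m\qquad\text{and}\qquad\zeta(\delta)\leq L(\delta/r)^{m-2}.$$
By Proposition \ref{prop:small}, such functions satisfy $(\delta/r)^{m-2}\leq C_L\zeta(\delta)$, and $\delta/r\to0$ uniformly as $r\to0$.

\begin{proposition}\label{prop:upper}
Fix $L\geq1$ and an $\eps$-cube $Q=\psi(\widehat Q)$. Let $\Omega_i\subset M$ be pairwise disjoint open sets and let $u_i\in H_0^1(\Omega_i)$ be $(L,r)$-controlled, with centers $p_i$ and scales $\delta_i$. The following holds if $r$ is small enough, depending only on $(M,g)$, $L$, $\eps$ and $Q$.
\begin{itemize}
\item[$(i)$] $\mathrm{dist}_g(p_i,p_j)\geq c_Lr$ for $i\neq j$.
\item[$(ii)$] To the indices with $p_i\in Q$ one can assign pairwise disjoint open sets $\omega_i\subset\R^m$, contained in the $C_{L,\eps}r$-neighborhood of $\widehat Q$, such that
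$$\fd(u_i)+b_m\left(\frac{\delta_i}{\rho(\omega_i)}\right)^{m-2}\leq a_m\bar w_Q^2\,\zeta(\delta_i),\qquad\bar w_Q^2:=w_Q^2+C\eps.$$
Here $C$ does not depend on $L$.
\end{itemize}
\end{proposition}

\begin{proof}
Multiplying by constants, we may assume that $u_i=V_i+v_i$.

$(i)$: Suppose that $\mathrm{dist}_g(p_i,p_j)<c_Lr$. One of the two functions, say $u_i$, vanishes on half of $B(p_j,c_Lr)$, and this ball is contained in $B(p_i,2c_Lr)$. Then \eqref{eq:hole} gives
$$c\left(\frac{\delta_i}{c_Lr}\right)^{m-2}\leq\|v_i\|_g^2\leq CL\left(\frac{\delta_i}r\right)^{m-2},$$
which is false if $c_L$ is small enough.

$(ii)$: We keep only the indices with $p_i\in Q$ and work in the chart $\psi$. Set $\xi_i:=\psi^{-1}(p_i)$. After decreasing $c_L\leq1$, we have $|\xi_i-\xi_j|\geq c_Lr$. The set $\Omega_i$ need not contain a neighborhood of $p_i$, so we must modify it.

Recall that there are cut-off functions, supported in a given ball and equal to $1$ near its center, whose gradient is arbitrarily small in $L^m$, and that this norm is scale invariant. Given $\tau>0$ we choose, in this order, smooth cut-off functions with values in $[0,1]$ and numbers $K,s,s'>0$ that depend only on $\tau$ and $L$, as follows:
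\begin{itemize}
\item $\chi_i^0\in\cC_c^\infty(B(\xi_i,Kr))$ equals $1$ in $B(\xi_i,r)$, and $|\nabla\chi_i^0|_m\leq\tau$.
\item $\chi_i^1\in\cC_c^\infty(B(\xi_i,c_Lr/4))$ equals $1$ in $B(\xi_i,2sr)$, and $|\nabla\chi^1_i|_m\leq\tau/n_K$. Here $n_K$ bounds the number of centers in any ball of radius $(K+1)r$.
\item $\chi_i^2\in\cC_c^\infty(B(\xi_i,sr))$ equals $1$ in $B(\xi_i,s'r)$, and $|\nabla\chi_i^2|_m\leq\tau$.
\end{itemize}
Define
\begin{align*}
\omega_i&:=\Big(B(\xi_i,Kr)\cap\big(\psi^{-1}(\Omega_i)\cup B(\xi_i,sr)\big)\Big)\smallsetminus\bigcup_{j\neq i}\overline{B(\xi_j,sr)},\\
\vp_i&:=\chi_i^0\,\Big(\chi_i^2+(1-\chi_i^2)\frac{u_i}{V_i}\Big)\prod_{j\neq i}(1-\chi_j^1).
\end{align*}
The sets $\omega_i$ are pairwise disjoint. Approximating $u_i$ by functions in $\cC_c^\infty(\Omega_i)$, we see that $\vp_i$ may be used as a test function in \eqref{eq:rho} for $(\omega_i,\xi_i)$.

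The middle factor of $\vp_i$ equals $1+(1-\chi_i^2)v_i/V_i$. Therefore $\nabla\vp_i$ vanishes outside the annulus $A_i:=\{s'r\leq|x-\xi_i|\leq Kr\}$, and in $A_i$
$$V_i|\nabla\vp_i|\leq V_i\left|\nabla\frac{v_i}{V_i}\right|+|v_i|\,|\nabla\chi_i^2|+u_i\Big(|\nabla\chi_i^0|+\sum_{j\neq i}|\nabla\chi_j^1|\Big).$$
The last term vanishes in $B(\xi_i,c_Lr/2)$. Outside this ball the $L^{2^*}$-norm of $u_i$ is at most $C\|v_i\|_g+C_L(\delta_i/r)^{(m-2)/2}\leq C_L\zeta(\delta_i)^{1/2}$. So H\"older's inequality gives
$$\big|V_i\nabla\vp_i\big|_2\leq I_i^{1/2}+C_L\tau\,\zeta(\delta_i)^{1/2},\qquad I_i:=\int_{\psi(A_i)}V_i^2\left|\nabla\frac{v_i}{V_i}\right|^2\dm.$$
Since $s'r/\delta_i\to\infty$, Proposition \ref{prop:small}$(iii)$ shows that
$$\fd(u_i)+\tfrac12I_i\leq a_m(w_Q^2+C\eps)\,\zeta(\delta_i)$$
for small $r$. In particular, $I_i\leq C\zeta(\delta_i)$. In $A_i$ we have $V_i\geq(1-C\eps)\alpha_m\delta_i^{(m-2)/2}\Gamma(\cdot-\xi_i)$. Taking $\tau:=\eps/C_L$, we conclude from \eqref{eq:rho} that
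$$b_m\left(\frac{\delta_i}{\rho(\omega_i)}\right)^{m-2}\leq\frac{1+C\eps}2\,\big|V_i\nabla\vp_i\big|_2^2\leq\frac12I_i+C\eps\,\zeta(\delta_i).$$
The last two inequalities prove $(ii)$.
\end{proof}

\section{Weyl laws and equidistribution}\label{sec:weyl}

We begin with three remarks. First, $D_\ell$ is nondecreasing in $\ell$. Indeed, points have zero capacity, so removing a small closed ball from all the sets of a family changes their defects as little as we wish. Further sets can then be placed in that ball.

Second, every $\eps$-cube satisfies
\begin{equation}\label{eq:riemann}
\left|w_Q^{m/2}|\widehat Q|-\nu(Q)\right|+\left|\bar w_Q^{m/2}|\widehat Q|-\nu(Q)\right|\leq C\eps\,\mu_g(Q).
\end{equation}

Third, given $L$ and $\eps$, there is a finite family $\mathcal Q$ of disjoint $\eps$-cubes such that the uncovered part of $M$ has measure at most $\eps$ and, for small $r$, contains at most $\eps r^{-m}$ of the centers of any family as in Proposition \ref{prop:upper}. This follows from part $(i)$ of that proposition, once the uncovered measure is small enough. We call such a family \emph{$(L,\eps)$-fine}.

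\begin{lemma}\label{lem:sum}
Let $m\geq10$ and $\vartheta:=\min\{\theta,1-\theta\}$, and fix a small $\eps>0$. Given $\{\Omega_i\}\in\cP_\ell$ and nontrivial functions $u_i\geq0$ in $H_0^1(\Omega_i)$, call an index $i$ \emph{$\eps$-good} if
$$\fv(u_i)\leq(\eps\ell)^{-1}\qquad\text{and}\qquad\fd(u_i)\geq\eps\ell^{-\theta}.$$
There exists $L=L(\eps)$ such that, for large $\ell$, these $u_i$ are $(L,\ell^{-1/m})$-controlled. If $\mathcal Q$ is $(L,\eps)$-fine and $\ell x_Q$ is the number of $\eps$-good indices with center in $Q$, then
$$\ell^{\theta-1}\sum_{i=1}^\ell\fd(u_i)\leq\gamma_m\Pi_m\sum_{Q\in\mathcal Q}x_Q^{1-\theta}\nu(Q)^\theta+C\eps^\vartheta+o(1)\qquad\text{as }\ell\to\infty.$$
\end{lemma}

\begin{proof}
Set $r:=\ell^{-1/m}$. For a good index, $\eps r^{\theta m}\leq\fd(u_i)\leq C\delta_i^4$. Hence $\delta_i^{m-6}\geq c_\eps r^{m-2}$, and $u_i$ is controlled.

At most $C\eps\ell$ indices have $\fv(u_i)>(\eps\ell)^{-1}$, and at most $\eps\ell$ good indices have their center outside the cubes. Since $\sum_i\fv(u_i)\leq\mu_g(M)$, Corollary \ref{cor:volume} and H\"older's inequality bound the total defect of these two groups by $C(\eps\ell)^{1-\theta}$. The indices with $\fd(u_i)<\eps\ell^{-\theta}$ contribute at most $\eps\ell^{1-\theta}$.

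For the good indices with center in $Q$, Proposition \ref{prop:upper} and \eqref{eq:max} give $\fd(u_i)\leq\gamma_m(\bar w_Q^{m/2}h(\omega_i))^\theta$. The sets $\omega_i$ are disjoint and lie in a cube of volume $|\widehat Q|+o(1)$. By \eqref{eq:constants} and scaling, their total contribution is at most
$$\gamma_m\Pi_m\,(\ell x_Q)^{1-\theta}\left(\bar w_Q^{m/2}|\widehat Q|+o(1)\right)^\theta.$$
We sum over $Q$ and use \eqref{eq:riemann} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
If $6\leq m\leq9$, Corollary \ref{cor:volume} gives $\fd(\Omega)\leq C\mu_g(\Omega)$, so $D_\ell$ is bounded.

Let $m\geq10$. As $\sum_Qx_Q\leq1$, Lemma \ref{lem:sum} and H\"older's inequality yield
$$\limsup_{\ell\to\infty}\ell^{\theta-1}D_\ell\leq\gamma_m\Pi_m\,\nu(M)^\theta.$$
For the reverse inequality we may assume that $\nu(M)>0$. Fix disjoint open sets $\omega_1,\ldots,\omega_n$ in the unit cube with $\sum_jh(\omega_j)^\theta\geq(\Pi_m-\eps)n^{1-\theta}$, and a $(1,\eps)$-fine family of cubes. Discard the cubes with $w_Q=0$ and set
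$$y_Q:=w_Q^{m/2}|\widehat Q|,\qquad y:=\sum_Qy_Q\geq\nu(M)-C\eps,\qquad k_Q:=\left\lfloor\left(\frac{\ell y_Q}{ny}\right)^{1/m}\right\rfloor.$$
Divide $\widehat Q$ into $k_Q^m$ equal cubes, place a scaled copy of $\omega_1,\ldots,\omega_n$ in each of them, and map these sets to $M$. We obtain at most $\ell$ disjoint open sets. Apply Proposition \ref{prop:lower} with the optimal $\delta$ of \eqref{eq:max}. It shows that each copy of $\omega_j$ in $Q$ has defect at least $(1-C\eps-o(1))\gamma_m(y_Qk_Q^{-m}h(\omega_j))^\theta$. Therefore,
$$D_\ell\geq(1-C\eps-o(1))\,\gamma_m\Pi_m\sum_Q(nk_Q^m)^{1-\theta}y_Q^\theta=(1-C\eps-o(1))\,\gamma_m\Pi_m\,y^\theta\ell^{1-\theta}.$$
We let $\ell\to\infty$ and then $\eps\to0$. The bounds for $\Pi_m$ are given by Lemma \ref{lem:constants}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
We may assume that $u_i:=u_{\ell,i}\geq0$. Set $\bar\nu:=\nu/\nu(M)$ and fix $\eps$. By Theorem \ref{thm:weyl} and Lemma \ref{lem:sum}, for large $\ell$,
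$$\sum_Qx_Q^{1-\theta}\bar\nu(Q)^\theta\geq1-C\eps^\vartheta.$$
We use Young's inequality in the refined form $x^{1-\theta}y^\theta+\vartheta(\sqrt x-\sqrt y)^2\leq(1-\theta)x+\theta y$. Since $\sum_Qx_Q\leq1$ and $\sum_Q\bar\nu(Q)\leq1$, it gives
$$\sum_Qx_Q\geq1-C\eps^\vartheta\qquad\text{and}\qquad\sum_Q|x_Q-\bar\nu(Q)|\leq C\eps^{\vartheta/2}.$$
The cubes have diameter at most $\eps$. So, for $f\in\cC^1(M)$ and large $\ell$,
\begin{equation}\label{eq:centers}
\left|\frac1\ell\sum_{i\ \eps\text{-good}}f(p_i)-\int_Mf\,\mathrm d\bar\nu\right|\leq C\eps^{\vartheta/2}\|f\|_{\cC^1}.
\end{equation}
By Proposition \ref{prop:small}$(i)$, $\int_Mfu_i^{2^*}\dm=\sigma_m^{m/2}f(p_i)+o(1)$, uniformly over the good indices. The total mass is $\sum_i|u_i|_{2^*}^{2^*}=m\sum_iJ(u_i)=\ell\sigma_m^{m/2}+o(\ell)$. Hence the remaining indices carry mass at most $(C\eps^\vartheta+o(1))\ell$. Letting $\ell\to\infty$ and then $\eps\to0$ completes the proof.
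\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Set $r:=\fh(t)^{1/m}$ and fix $\eps>0$. Given disjoint open sets with $\fd(\Omega_i)>t$, choose $u_i\geq0$ in $H_0^1(\Omega_i)$ with $\fd(u_i)>t$. At most $C\eps r^{-m}$ of them have $\fv(u_i)>r^m/\eps$. The others satisfy $t\leq C\zeta(\delta_i)$, which implies
$$\delta_i^{m-6}\geq c\,r^{m-2}\quad\text{if }m\geq7,\qquad\qquad(4-o(1))|\ln\delta_i|\leq|\ln t|=Cr^{-4}\quad\text{if }m=6.$$
So they are $(L,r)$-controlled for some $L=L(\eps)$. Take an $(L,\eps)$-fine family of cubes. If $p_i\in Q$, Proposition \ref{prop:upper} gives
$$\bar w_Q^{m/2}h(\omega_i)\geq(1-o(1))\,\fh(t).$$
For $m\geq7$ this follows from \eqref{eq:max}, and for $m=6$ it follows from $b_6\rho(\omega_i)^{-4}\leq a_6\bar w_Q^2|\ln\delta_i|$. By \eqref{eq:constants}, the number of these indices is at most $(\Theta_m+o(1))\bar w_Q^{m/2}|\widehat Q|/\fh(t)$. Summing over $Q$ and using \eqref{eq:riemann}, we get
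$$\limsup_{t\to0}\fh(t)N_g(t)\leq\Theta_m\nu(M)+C\eps.$$

Conversely, fix disjoint open sets $\omega_1,\ldots,\omega_n$ in the unit cube such that $h_0:=\min_jh(\omega_j)$ satisfies $nh_0\geq\Theta_m-\eps$. If $w_Q>0$, let $k_Q$ be the largest integer with
$$w_Q^{m/2}|\widehat Q|\,k_Q^{-m}h_0\geq(1+C_1\eps)\,\fh(t),$$
and place $k_Q^m$ copies of these sets in $Q$ as before. We apply Proposition \ref{prop:lower}, with the optimal $\delta$ of \eqref{eq:max} if $m\geq7$ and with $\delta=t^{1/4}$ if $m=6$. If $C_1$ is a large enough constant, all the copies have defect larger than $t$ for small $t$. Their number is $\sum_Qnk_Q^m$, so
$$\liminf_{t\to0}\fh(t)N_g(t)\geq\Theta_m\nu(M)-C\eps.$$
As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Nodal solutions and singular points}\label{sec:pleijel}

The next lemma is the form of Earnshaw's principle that we need. Its point is that the energy is lowered by a diffeomorphism and a positive multiplier, and these operations take partitions to partitions. It is proved in Appendix \ref{app:charges}.

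\begin{lemma}\label{lem:charges}
For every $R>0$ there exists $K\geq4R$ with the following property. Let $P\subset B_{2K}$ be finite and let $F$ be harmonic in $B_{2K}\smallsetminus P$. Assume that there are distinct points $\xi_1,\xi_2\in P\cap\overline{B_R}$ and numbers $q_1,q_2\neq0$ such that $F-q_i\Gamma(\cdot-\xi_i)$ is harmonic near $\xi_i$. Then there exist $f\in\cC_c^\infty(B_K)$ and a diffeomorphism $\Phi$ of $\R^m$, equal to the identity outside a compact subset of $B_K$, such that:
\begin{itemize}
\item[$(i)$] $f=0$ near $P$, $\Phi$ is a translation near $\xi_1$ and near $\xi_2$, and $\Phi$ is the identity near the other points of $P$.
\item[$(ii)$] If $s>0$ is small and $G:=B_K\smallsetminus\bigcup_{\xi\in P}\overline{B(\xi,s)}$, then
$$\int_{\Phi(G)}\left|\nabla\big((e^fF)\circ\Phi^{-1}\big)\right|^2<\int_G|\nabla F|^2.$$
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pleijel}]
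Arguing by contradiction, assume that along a sequence $\ell\to\infty$ there are optimal partitions $\{\Omega_j\}$, least energy solutions $u_j$, and solutions $u$ of \eqref{eq:y} in $O$ with $|u|=\sum_ju_j$. By elliptic regularity, $u\in\cC^2(O)$. We pass to subsequences without mention and set
$$r:=\ell^{-1/m},\qquad t:=\ell^{-\theta}.$$
In this proof constants may depend on anything but $\ell$. Note that $\fd(u_j)=\fd(\Omega_j)\geq0$ and $c\leq\|u_j\|_g^2=|u_j|_{2^*}^{2^*}\leq\sigma_m^{m/2}$.

\emph{Step 1: choice of two components.} Fix an open set $O'\Subset O$ with $\nu(O')>0$. By \eqref{eq:centers}, there is $\eps>0$ such that at least $c\ell$ of the $\eps$-good centers lie in $O'$. If $R$ is large, at least half of them have another good center within distance $Rr$. Otherwise there would be too many disjoint balls of radius $Rr/2$ in $M$. Let $K$ be given by Lemma \ref{lem:charges}.

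For $m\geq10$ we have $\frac{m+2}{2m}+\frac\theta2\leq1$. So Corollary \ref{cor:volume} and H\"older's inequality give
$$\int_O\left(|u|^{2^*}+r^{-\frac{m+2}2}t^{-\frac12}|u|\right)\dm\leq C\ell.$$
By Proposition \ref{prop:upper}$(i)$, the balls of radius $2Kr$ about the good centers have bounded overlap. Hence, after relabeling, the indices $1$ and $2$ are good, $cr\leq\mathrm{dist}_g(p_1,p_2)\leq Rr$, and the above integrand has bounded integral over $B(p_1,2Kr)\subset O$.

\emph{Step 2: blow-up.} We identify $B(p_1,2Kr)$ with $B_{2K}$ through $y\mapsto\exp_{p_1}(ry)$. For a function $w$ on $M$ we write
$$\tilde w(y):=t^{-\frac12}r^{\frac{m-2}2}w(\exp_{p_1}(ry)).$$
Then $\tilde u$ is bounded in $L^1(B_{2K})$. The function $t^{1/2}\tilde u$ is bounded in $L^{2^*}(B_{2K})$ and solves the Yamabe equation for metrics that converge smoothly to the Euclidean one. By the standard $\eps$-regularity estimate, a solution with small $L^{2^*}$-norm in a ball is bounded in the half ball. Hence $t^{1/2}\tilde u$ is locally uniformly bounded outside a finite set $P$. We include in $P$ the limits $\xi_1=0$ and $\xi_2\neq0$ of the two centers.

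Outside $P$, the function $\tilde u$ solves a linear equation with locally bounded coefficients. The $L^1$-bound then gives local $\cC^{1,\alpha}$-bounds. The nonlinear term in the equation for $\tilde u$ carries the factor $t^{2/(m-2)}$, which tends to zero. So $\tilde u\to F$ in $\cC^1_{loc}(B_{2K}\smallsetminus P)$, where $F$ is harmonic and integrable.

Let $i\in\{1,2\}$. Since $F$ is integrable, near $\xi_i$ it is the sum of a harmonic function, a pole $q_i\Gamma(\cdot-\xi_i)$ and a dipole $\mathbf b\cdot\nabla\Gamma(\cdot-\xi_i)$. Write $u_i=\lambda_i(V_i+v_i)$. As $i$ is good, \eqref{eq:scale} shows that
\begin{equation}\label{eq:good}
ct\leq\delta_i^4\leq Ct,\qquad ct\leq(\delta_i/r)^{m-2}\leq Ct,\qquad\|v_i\|_g^2\leq Ct.
\end{equation}
Thus $\tilde v_i$ is bounded in $L^{2^*}$, and $\tilde V_i\to\bar q\,\Gamma(\cdot-\xi_i)$ away from $\xi_i$ for some $\bar q>0$. At almost every point $\tilde u_i$ equals either $0$ or $|\tilde u|$. By Fatou's lemma,
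$$\min\left\{\bar q\,\Gamma(\cdot-\xi_i),\ \big||F|-\bar q\,\Gamma(\cdot-\xi_i)\big|\right\}\in L^{2^*}(B_{2K}).$$
But $\Gamma$ is not in $L^{2^*}$ near the vertex of any open cone with vertex $0$. Therefore $\mathbf b=0$ and $|q_i|=\bar q\neq0$.

Let $f$ and $\Phi$ be given by Lemma \ref{lem:charges}. Fix $s$ so small that conclusion $(ii)$ holds, the closed balls of radius $2s$ about the points of $P$ are disjoint, conclusion $(i)$ holds in them, and $F\neq0$ in $\overline{B(\xi_i,2s)}\smallsetminus\{\xi_i\}$ for $i=1,2$. We call $B(\xi_1,s)$ and $B(\xi_2,s)$ the \emph{cores}.

\emph{Step 3: removal of the other components from the cores.} Let $0<s'<s$. For large $\ell$, $\tilde u$ has no zeros in the annulus $\{s'<|y-\xi_i|<2s\}$. There the quotient $\tilde u_i/|\tilde u|$ is an $H^1$-function with values in $\{0,1\}$, so it is constant. If $s'$ is small it cannot be $0$, because $\tilde v_i$ is bounded in $L^{2^*}$. Hence every $u_j$ with $j\neq i$ vanishes in this annulus for large $\ell$.

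Suppose that such a $u_j$ does not vanish identically in $B(\xi_i,s)$. Its restriction to this ball belongs to $\cN_{\Omega_j}$, so by minimality $u_j$ vanishes outside the ball. The number of these indices is bounded, by the $L^{2^*}$-bound of Step 1. Since $s'$ is arbitrary, they satisfy $\fv(u_j)=o(r^m)$, and Corollary \ref{cor:volume} gives $\fd(u_j)=o(t)$. We discard them. The set $I$ of the remaining indices contains $1$ and $2$, and
\begin{equation}\label{eq:kept}
\sum_{j\in I}\fd(u_j)=D_\ell-o(t).
\end{equation}

\emph{Step 4: the deformation.} The energy in a core is of order one, whereas the gain we expect is of order $t$. A translation in a fixed chart would therefore be too crude, and we move the cores in conformal normal coordinates instead.

Let $\Xi_p$ be the $g_p$-exponential map at $p$, read in a fixed smooth local orthonormal frame. For $i\in\{1,2\}$ write $p:=p_i$ and $p':=\exp_{p_1}(r\Phi(\xi_i))$, and set
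$$T_i:=\Xi_{p'}\circ\Xi_p^{-1},\qquad f_i:=\ln\frac{\Lambda_{p'}\circ T_i}{\Lambda_p}.$$
In the variable $y$ we have $T_i\to\Phi$ and $f_i\to0$ in $\cC^1(B(\xi_i,2s))$. Interpolating with a fixed cut-off function, we obtain diffeomorphisms $\Phi_\ell\to\Phi$ and smooth functions $f_\ell\to f$, in the $\cC^1$-sense. They coincide with $T_i$ and $f_i$ in $B(\xi_i,s)$, and with $\Phi$ and $f$ outside the two balls $B(\xi_i,2s)$. Extend them to $M$ by the identity and by zero, and define
$$u_j':=(e^{f_\ell}u_j)\circ\Phi_\ell^{-1}\in H_0^1(\Phi_\ell(\Omega_j)),\qquad j\in I.$$
The sets $\Phi_\ell(\Omega_j)$ are open and pairwise disjoint.

\emph{Step 5: comparison of energies.} Set $X_j:=\|u_j'\|_g^2-\|u_j\|_g^2$ and $Y_j:=|u_j'|_{2^*}^{2^*}-|u_j|_{2^*}^{2^*}$. We claim that
\begin{equation}\label{eq:changes}
\sum_{j\in I}X_j\leq-ct,\qquad\sum_{j\in I}|X_j|=O(t),\qquad\sum_{j\in I}|Y_j|=o(t).
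\end{equation}
Nothing changes outside $G$ and the two cores. In $G$ the functions $\tilde u_j$, $j\in I$, have disjoint positivity sets and add up to $|\tilde u|$, and $\tilde u\to F$ in $\cC^1(\overline G)$. So, by Lemma \ref{lem:charges}$(ii)$, the contributions of $G$ satisfy \eqref{eq:changes}. It remains to show that the core $B(\xi_i,s)$, where only $u_i$ is present, contributes $o(t)$ to $X_i$ and $Y_i$.

Let $A\subset B_{Cr}$ be the preimage of the core under $\Xi_p$. By construction,
$$w:=\frac{u_i}{\Lambda_p}\circ\Xi_p=\frac{u_i'}{\Lambda_{p'}}\circ\Xi_{p'}\qquad\text{in }A.$$
Moreover $w=\lambda_i(U_{\delta_i}+z)$, where $\int_A|\nabla z|^2+\int_Az^2\leq Ct$ by \eqref{eq:good}. By conformal covariance, the contribution of the core to $\|u_i\|_g^2$ is
$$\int_A\left(|\nabla w|_{g_p}^2+\kappa_mS_{g_p}w^2\right)\mathrm d\mu_{g_p}+O\left(\int_{\partial A}w^2\right).$$
The contribution of its image to $\|u_i'\|_g^2$ is given by the same formula with $g_{p'}$ in place of $g_p$. We compare the two expressions term by term.
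\begin{itemize}
\item On $\partial A$ we have $w^2\leq Ctr^{2-m}$. So the boundary terms are $O(rt)$.
\item By \eqref{eq:cnc}, both volume elements are $1+O(r^{m+1})$, and $r^{m+1}=o(t)$. This also settles the contribution to $Y_i$.
\item By the Gauss lemma, both metrics satisfy $(g^{kl}-\delta^{kl})x_l=0$, and $g^{kl}-\delta^{kl}=O(r^2)$ in $A$. As $\nabla U_{\delta_i}$ is radial, both Dirichlet integrals equal $\int_A|\nabla w|^2+O(r^2t+r^{m+1})$.
\item In these coordinates $S_{g_p}$ depends smoothly on $p$ and is $O(|x|^2)$ for every $p$. Hence $|S_{g_{p'}}-S_{g_p}|\leq Cr|x|^2$. As $\int_A|x|^2w^2\leq C(\delta_i^4+t)$, the potential terms differ by $O(rt+r^{m+1})$.
\end{itemize}
This proves \eqref{eq:changes}.

Since $u_j\in\cN_M$, it follows from \eqref{eq:EJ} that
$$\sum_{j\in I}\left(E(u_j')-E(u_j)\right)=\sum_{j\in I}\left(\frac{X_j}2-\frac{Y_j}{2^*}\right)+O(t^2)\leq-ct$$
for large $\ell$. Together with \eqref{eq:kept}, this gives
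$$D_{|I|}\geq\sum_{j\in I}\fd(u_j')\geq D_\ell+ct-o(t).$$
As $|I|\leq\ell$ and $D_\ell$ is nondecreasing, we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Fix a coordinate ball $B\subset O$ in which $W_g\neq0$, and suppose that $\mathcal H^{m-2}(\mathscr S\cap B)=0$. The product of $\mathscr S\cap B$ with a two-dimensional disc is then $\mathcal H^m$-null. So almost every small translate of a smooth map from a closed disc into $B$ misses $\mathscr S$. Hence $B\smallsetminus\mathscr S$ is connected and simply connected.

The hypersurface $\mathscr R\cap B$ is relatively closed in $B\smallsetminus\mathscr S$. Counting crossings modulo $2$, we obtain a locally constant function $\varsigma:B\smallsetminus(\mathscr R\cup\mathscr S)\to\{\pm1\}$ that changes sign across $\mathscr R$. The function $u:=\varsigma\sum_iu_i$ is Lipschitz, and the free boundary condition makes it $\cC^1$ across $\mathscr R$. So it solves \eqref{eq:y} weakly in $B\smallsetminus\mathscr S$. Since $\mathscr S\cap B$ has zero capacity, it solves \eqref{eq:y} in $B$. For large $\ell$ this contradicts Theorem \ref{thm:pleijel}, applied to $B$.
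\end{proof}

\appendix

\section{Estimates for the bubbles}\label{app:bubble}

\begin{proof}[Proof of Lemma \ref{lem:bubble}]
This is Aubin's computation, in the form given to it in \cite{lp}. By conformal covariance we may work with the metric $g_p$ and the function $U_\delta(\varrho_p)$. For $\varrho:=|x|\leq r_0$,
$$\mathscr L_{g_p}U_\delta-U_\delta^{2^*-1}=\kappa_mS_{g_p}U_\delta-\left(\partial_\varrho\ln\sqrt{\det g_p}\right)\partial_\varrho U_\delta=\left(\kappa_mS_{g_p}+O(\varrho^{m-1})\right)U_\delta.$$
In the rest of $M$ the function is comparable to $\delta^{(m-2)/2}$, and its first and second derivatives are $O(\delta^{(m-2)/2})$. The pointwise bound follows from \eqref{eq:cnc}. It implies that
$$\|J'(V)\|\leq C\,|\varrho_p^2V|_{\frac{2m}{m+2}}\leq C\left(\delta^{\frac{m-2}2}+\delta^4|\ln\delta|\right)=o(\zeta(\delta)^{1/2}).$$
By \eqref{eq:cnc}, $|V|_{2^*}^{2^*}=\sigma_m^{m/2}+O(\delta^m)$, and the mean of $S_{g_p}$ over the sphere of radius $\varrho$ is $-\frac1{12m}|W_g(p)|^2\varrho^2+O(\varrho^3)$. Therefore,
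$$J'(V)V=-\frac{\kappa_m}{12m}|W_g(p)|^2\int_{B_{r_0}}|x|^2U_\delta^2+o(\zeta(\delta)).$$
The last integral equals $(1+o(1))\zeta(\delta)$ times
$$\int_{\R^m}|x|^2U^2=\frac{4(m-1)\,\sigma_m^{m/2}}{(m-2)(m-4)(m-6)}\quad\text{if }m\geq7,\qquad\qquad\alpha_6^2\,|\mathbb S^5|\quad\text{if }m=6.$$
Since $J(V)=\frac1m|V|_{2^*}^{2^*}+\frac12J'(V)V$, the expansion of $J(V)$ follows.
\end{proof}

\section{Instability of point charges}\label{app:charges}

\begin{proof}[Proof of Lemma \ref{lem:charges}]
Write $\Gamma_i:=\Gamma(\cdot-\xi_i)$ and $H_i:=F-q_i\Gamma_i$. Let $k:=(m-2)|\mathbb S^{m-1}|$, so that $-\Delta\Gamma$ is $k$ times the Dirac mass at the origin.

\emph{Step 1: the second variation.} Let $f$ be a smooth function and $X$ a smooth vector field, both compactly supported in $B_K$. Assume that $f=0$ near $P$, that $X$ is constant near $\xi_1$ and near $\xi_2$, and that $X=0$ near the other points of $P$. Let $\Phi_\tau$ be the flow of $X$. For small $s$ and $\tau$ set
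$$F_\tau:=(e^{\tau f}F)\circ\Phi_\tau^{-1},\qquad\mathcal E(\tau):=\int_{\Phi_\tau(G)}|\nabla F_\tau|^2.$$
The difference $\mathcal E(\tau)-\mathcal E(0)$ does not depend on $s$. We have
$$\mathcal E'(\tau)=\int_{\partial\Phi_\tau(G)}\left(|\nabla F_\tau|^2X\cdot\mathbf n+2\,\partial_{\mathbf n}F_\tau\,\partial_\tau F_\tau\right)-2\int_{\Phi_\tau(G)}\Delta F_\tau\,\partial_\tau F_\tau.$$
Only the spheres about the two moving poles contribute to the boundary integral. Near them $F_\tau$ is a translate of $F$, so this integral does not depend on $\tau$. As $\Delta F=0$, we get
$$\mathcal E''(0)=-2\int_{B_K\smallsetminus P}\phi\,\Delta\phi,\qquad\phi:=fF-X\cdot\nabla F.$$
If $\mathcal E''(0)<0$, then $\mathcal E(\tau)<\mathcal E(0)$ for some small $\tau$ of a suitable sign, and the lemma holds with $\Phi_\tau$ and $\tau f$.

\emph{Step 2: the admissible variations.} Let
$$Z:=\{F=0,\ \nabla F=0\}\cup\left(P\smallsetminus\{\xi_1,\xi_2\}\right).$$
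This set is relatively closed in $B_{2K}$. We claim that it has zero capacity. At a point where $F$ vanishes to order exactly $n\geq2$, some derivative of $F$ of order $n-2$ has a nonzero trace-free Hessian, hence a Hessian of rank at least two. By the implicit function theorem, $Z$ is contained in a countable union of smooth submanifolds of dimension $m-2$, which proves the claim.

Let $\mathbf e_1,\mathbf e_2$ be unit vectors. Suppose that $\phi$ is smooth away from $\xi_1$ and $\xi_2$, has compact support in $B_K$, and satisfies
\begin{equation}\label{eq:admissible}
\phi=0\ \text{ near }Z,\qquad\phi=-q_i^{-1}\mathbf e_i\cdot\nabla F\ \text{ near }\xi_i,\quad i=1,2.
\end{equation}
Then $\phi$ has the form considered in Step 1. Indeed, let $X_0$ be a smooth field that equals $q_i^{-1}\mathbf e_i$ near $\xi_i$ and is supported in small balls about $\xi_1$ and $\xi_2$. The function $\phi':=\phi+X_0\cdot\nabla F$ vanishes near $Z\cup P$, and we may take
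$$f:=\frac{\phi'F}{F^2+|\nabla F|^2},\qquad X:=X_0-\frac{\phi'\,\nabla F}{F^2+|\nabla F|^2}.$$

\emph{Step 3: a negative direction.} Fix $\chi\in\cC_c^\infty(B_1)$ with $\chi=1$ in $B_{1/2}$, and set
$$\phi_0:=-\chi(\cdot/K)\,(\mathbf e_1\cdot\nabla\Gamma_1+\mathbf e_2\cdot\nabla\Gamma_2).$$
Away from the two poles, $\phi_1:=-\Delta\phi_0$ is smooth and supported in $\{K/2\leq|x|\leq K\}$. There $|\phi_0|\leq CK^{1-m}$ and $|\phi_1|\leq CK^{-1-m}$, where $C$ depends only on $m$.

Choose $\psi_0\in\cC_c^\infty(B_K)$ such that $\psi_0=-\phi_0$ near $Z$ and
$$\psi_0=-q_i^{-1}\mathbf e_i\cdot\nabla H_i+\mathbf e_j\cdot\nabla\Gamma_j\quad\text{near }\xi_i,\qquad\{i,j\}=\{1,2\}.$$
The compact set $(Z\cap\operatorname{supp}\psi_0)\cup\{\xi_1,\xi_2\}$ has zero capacity. Multiplying $\psi_0$ by a suitable cut-off function that equals $1$ near this set, we obtain a smooth function $\psi$, arbitrarily small in $H^1$, such that $\phi:=\phi_0+\psi$ satisfies \eqref{eq:admissible}. Integrating by parts,
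$$-\int_{B_K\smallsetminus P}\phi\,\Delta\phi=k\sum_{i=1}^2\mathbf e_i\cdot\nabla\psi(\xi_i)+\int\phi_0\phi_1+2\int\psi\phi_1+\int|\nabla\psi|^2.$$
The last two terms are as small as we wish, and $\int\phi_0\phi_1\leq CK^{-m}$. The sum in the first term equals
\begin{equation}\label{eq:hessian}
2\,\nabla^2\Gamma(\xi_1-\xi_2)(\mathbf e_1,\mathbf e_2)-\sum_{i=1}^2q_i^{-1}\nabla^2H_i(\xi_i)(\mathbf e_i,\mathbf e_i).
\end{equation}

Let $\mathbf e_1$ run through an orthonormal basis of eigenvectors of $\nabla^2\Gamma(\xi_1-\xi_2)$. Each time take $\mathbf e_2=\pm\mathbf e_1$, with the sign that makes the first term of \eqref{eq:hessian} negative. When we add the $m$ resulting expressions, the terms with $H_i$ cancel, because $H_i$ is harmonic near $\xi_i$. All eigenvalues of $\nabla^2\Gamma(x)$ have absolute value at least $(m-2)|x|^{-m}$. So, for one of these choices, \eqref{eq:hessian} is at most $-2(m-2)(2R)^{-m}$. If $K/R$ is larger than a constant depending only on $m$, we obtain $\mathcal E''(0)<0$, as required.
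\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} B. Ammann and E. Humbert, The second Yamabe invariant. J. Funct. Anal. 235 (2006), 377--412.

\bibitem{au} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire. J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{bc} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain. Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{bf} C. Bandle and M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U=e^U$ and $\Delta U=U^{(n+2)/(n-2)}$. SIAM Rev. 38 (1996), 191--238.

\bibitem{be} G. Bianchi and H. Egnell, A note on the Sobolev inequality. J. Funct. Anal. 100 (1991), 18--24.

\bibitem{cl} L. A. Caffarelli and F.-H. Lin, An optimal partition problem for eigenvalues. J. Sci. Comput. 31 (2007), 5--18.

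\bibitem{cpt} M. Clapp, A. Pistoia and H. Tavares, Yamabe systems, optimal partitions, and nodal solutions to the Yamabe equation. arXiv:2106.00579.

\bibitem{css} M. Clapp, A. Salda\~na and A. Szulkin, Phase separation, optimal partitions, and nodal solutions to the Yamabe equation on the sphere. arXiv:1910.07101.

\bibitem{epv} P. Esposito, A. Pistoia and J. V\'etois, The effect of linear perturbations on the Yamabe problem. Math. Ann. 358 (2014), 511--560.

\bibitem{gkp} K. Gulyaeva, S. Kalmykov and E. Prilepkina, Extremal decomposition problems in the Euclidean space. arXiv:1511.01662.

\bibitem{he} B. Helffer, Lower bound for the number of critical points of minimal spectral $k$-partitions for $k$ large. arXiv:1504.01015.

\bibitem{hht} B. Helffer, T. Hoffmann-Ostenhof and S. Terracini, Nodal domains and spectral minimal partitions. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 101--138.

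\bibitem{lp} J. M. Lee and T. H. Parker, The Yamabe problem. Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem{lr} Y. Y. Li and T. Ricciardi, A sharp Sobolev inequality on Riemannian manifolds. arXiv:math/0201232.

\bibitem{li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, I. Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{prv} A. Pistoia, G. M. Rago and G. Vaira, Least energy nodal solutions of the Brezis--Nirenberg problem: optimal partitions and symmetry breaking. arXiv:2612.48740.

\bibitem{pl} \AA. Pleijel, Remarks on Courant's nodal line theorem. Comm. Pure Appl. Math. 9 (1956), 543--550.

\bibitem{rey} O. Rey, The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent. J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}

\end{document}
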